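# The Exact Hamming Distance of the Lasso and Marginal Regression at Every Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genovese, Jin and Wasserman showed that, under a Gaussian design, the lasso and marginal regression make the same number of selection errors up to logarithmic factors. Their theorem assumes that the $s$ nonzero coefficients are equal and that $n$ exceeds $s$ by a power of $p$. We find the expected number of errors of the lasso up to a factor $1+o(1)$ and an additive term smaller than every power of $1/p$. The formula holds for every sample size, every tuning parameter and arbitrary coefficients, provided $s=o(p)$ grows faster than every power of $\log p$. We also prove a companion formula for marginal regression.

It follows that the best tuned lasso is asymptotically never worse than the best tuned marginal regression, whatever the sparse coefficient vector. For rare and weak signals we obtain the leading constants and the phase diagram for all $n$. Where recovery occurs, the two procedures tie if and only if $n\gg s\log^2p$. When $n$ is of order $s\log p$, the lasso wins by a power of $p$.

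## 1. Introduction

A natural measure of a variable selection procedure is the number of variables it gets wrong. Consider the regression model
$$Y=X\beta+z,\qquad X_{ij}\overset{iid}{\sim}N(0,1/n),\qquad z\sim N(0,I_n),\tag{1}$$
where the $n\times p$ design $X=[x_1,\dots,x_p]$ is independent of $z$, and $\beta$ has support $S$ of size $s\ge1$. The Hamming distance of an estimator is
$$d(\hat\beta)=\sum_{j=1}^pP(\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j).$$
The lasso and marginal regression are defined by
$$\hat\beta_{\rm lasso}=\arg\min_b\ \tfrac12\|Y-Xb\|^2+\lambda\|b\|_1,\qquad(\hat\beta_{\rm mr})_j=x_j^TY\,1\{|x_j^TY|\ge t\},\tag{2}$$
with nonrandom tuning parameters $\lambda,t>0$.

Genovese, Jin and Wasserman [9] compared the two when each coefficient equals $\sqrt{2r\log p}$ with probability $p^{-\vartheta}$ and is zero otherwise. They showed that if $r>\vartheta$ and $n\ge p^{1-\vartheta+c}$ for some $c>0$, then both procedures achieve
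$$d(\hat\beta)\le p^{1-a(r)+o(1)},\qquad a(x)=\frac{(\vartheta+x)^2}{4x}.\tag{3}$$
For larger $n$ they gave a matching lower bound for all procedures. So the two methods tie and share one phase diagram.

That result determines the distance only up to logarithmic factors, for equal signals and one choice of tuning. It also takes $n$ so large that the signals do not interfere with each other, although both methods keep working down to $n$ of order $s\log p$. This paper removes these restrictions.

In Section 2 we treat a fixed, arbitrary sparse $\beta$. We show that each procedure behaves like thresholding in a normal means problem with an explicit noise level, and that this description has vanishing *relative* error. We then prove that the lasso is never the worse of the two. In Section 3 we return to the random coefficients of [9], find the exact constants, and partition the phase diagram for every $n$. The proofs are in Section 4.

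The exponents of [9] were extended to correlated designs by Ji and Jin [12] and Ke and Wang [13], in regimes where interference from sampling the design vanishes. The minimax Hamming distance is studied in [3, 16]. For $n$ of order $s\log p$, conditions for exact recovery were given for the lasso in [7, 24] and for marginal regression in [8]. The harm that unequal signals do to marginal regression is shown in [8, 17].

The scalar equations that we use for the lasso are due to Donoho, Maleki and Montanari [6] and Bayati and Montanari [1]. When $n\asymp p$, they are known to describe the lasso [1, 4, 15] and its selection errors [19], with an additive error $o(p)$. That error is too large when $s=o(p)$, where the Hamming distance is driven by rare events. Outside the proportional regime, Lecué and Shang [14] determine the estimation error of the lasso up to constant factors.

Our proof combines Gaussian comparison [10, 18, 21] with a leave-one-out argument and Stein's formula on a single column, as in work on the debiased lasso [2, 11]. The new work lies in making these arguments accurate in the tails and uniform in $n$, $\beta$ and $\lambda$.

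*Notation.* All parameters may depend on $p$, and limits are taken as $p\to\infty$. We write $Z$ for a standard normal variable, $\phi$ and $\Phi$ for its density and distribution function, and $\bar\Phi=1-\Phi$. Soft thresholding is $\eta(y;\alpha)=\operatorname{sgn}(y)(|y|-\alpha)_+$. A sequence is *superlogarithmic* if it grows faster than every power of $\log p$. We write $u\sim v$ if $u/v\to1$, and
$$u\approx v\quad\text{if}\quad|u-v|=o(v+p^{-K})\ \text{ for every fixed }K.$$

## 2. Hamming Distance for Fixed Coefficients

In this section $\beta$ is deterministic. Suppose we observed $\beta_j+\sigma Z$ for each $j$ and thresholded at $\alpha\sigma$. The Hamming distance would be
$$H(\alpha,\sigma)=H_0+H_1,\qquad H_0=2(p-s)\bar\Phi(\alpha),\qquad H_1=\sum_{j\in S}\Phi\Big(\alpha-\frac{|\beta_j|}{\sigma}\Big).\tag{4}$$
The first term counts false positives and the second counts missed signals. We use two conditions.

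**Condition A.** (Sparsity) $s/p\to0$.

**Condition B.** (Growth) $s+n/(1+\alpha^2)$ is superlogarithmic.

If $s$ is superlogarithmic, as it is in [9], Condition B holds for every $n$ and every $\alpha$. It also holds for every $s$ if $n$ is superlogarithmic and $\alpha\le\log p$.

### 2.1. The lasso

Let $m(\mu,\alpha)=E(\eta(\mu+Z;\alpha)-\mu)^2$ and $q(\mu,\alpha)=P(|\mu+Z|>\alpha)$. Consider the equations
$$1=\frac1{\sigma^2}+\frac1n\sum_{j=1}^pm(\beta_j/\sigma,\alpha),\tag{5}$$
$$\lambda=\alpha\sigma\gamma,\qquad\gamma=1-\frac1n\sum_{j=1}^pq(\beta_j/\sigma,\alpha).\tag{6}$$
For every $n,p,\beta$ and $\lambda>0$ they have exactly one solution with $\alpha,\sigma>0$ [15, Section 3.1]. Our main result is the following.

**Theorem 1.** *Let $\lambda>0$, and let $(\alpha,\sigma)$ solve (5)–(6). Under Conditions A and B,*
$$d(\hat\beta_{\rm lasso})\approx H(\alpha,\sigma).$$

No bound is placed on the coefficients. The theorem covers sample sizes from below $s$ to above $p$, and tuning parameters from the interpolating end of the path to the empty model.

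Condition B cannot simply be dropped. Take $s=1$, $\beta_1=n=p$ and $\lambda=p-\sqrt p$. Then $\alpha\sim\sqrt n$ and $H\to\Phi(-1)$. The true distance is governed by $\|x_1\|^2$ and tends to $\Phi(-1/\sqrt2)$.

### 2.2. Marginal regression

Let $V^2=1+\|\beta\|^2/n$.

**Theorem 2.** *Let $t>0$ and $\alpha=t/V$. If $n$ is superlogarithmic and Condition B holds, then*
$$d(\hat\beta_{\rm mr})\approx H(\alpha,V).$$

The two formulas differ only in the noise level. For marginal regression, each signal adds its full energy $\beta_j^2/n$ to the noise variance. For the lasso, it adds at most $\sigma^2(1+\alpha^2)/n$, however large it is.

### 2.3. Comparison of the two procedures

Let $d^*_{\rm lasso}$ and $d^*_{\rm mr}$ be the infima of the two Hamming distances over the tuning parameters.

**Theorem 3.** *Suppose Condition A holds and $n+s$ is superlogarithmic. Then, for every sequence of coefficient vectors and every fixed $K$,*
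$$d^*_{\rm lasso}\le(1+o(1))\,d^*_{\rm mr}+O(p^{-K}).$$

So under this design, marginal regression can tie but cannot win. Some sparsity is necessary for this. If $s=p$ and $n=o(p)$, the lasso makes at least $p-n$ errors, whereas $d^*_{\rm mr}\le p/2$.

## 3. Random Coefficients; Partition of the Phase Diagram

We now use the model of [9], with $n$ unrestricted. Fix $\vartheta\in(0,1)$ and $r>0$. The $\beta_j$ are independent, equal to $\tau=\sqrt{2r\log p}$ with probability $p^{-\vartheta}$, and zero otherwise. Hamming distances are averaged over $\beta$ before the tuning parameter is optimized. Put
$$\bar s=p^{1-\vartheta},\qquad\kappa=\frac{2\bar s\log p}{n}.$$
In [9], $\kappa$ is polynomially small.

Define two effective signal strengths by
$$r_M=\frac{r}{1+\kappa r},\qquad r_L+\kappa r\,a(r_L)=r.\tag{7}$$
The function $a$ in (3) increases on $[\vartheta,\infty)$, and $a(\vartheta)=\vartheta$. So when $r_M>\vartheta$, the second equation has a unique root $r_L>\vartheta$. For $x>\vartheta$ and $k\ge0$, let $w=(x-\vartheta)/(2x)$ and
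$$G(x,k)=\frac1{\sqrt{4\pi x}}\ \min_{y\in\mathbb R}\Big\{\frac{2e^{-y}}{1-w}+\frac1w\exp\Big(\frac{wy}{1-w}+kw\big(y+\tfrac12\big)\Big)\Big\}.\tag{8}$$

**Theorem 4.** *Let $n$ be any sequence of sample sizes.*

*(a) If $\limsup r_M<\vartheta$, then $d^*_{\rm lasso}\sim d^*_{\rm mr}\sim\bar s$.*

*(b) If $\liminf r_M>\vartheta$, then*
$$d^*_{\rm lasso}\sim G(r_L,\kappa r)\,\frac{p^{1-a(r_L)}}{\sqrt{\log p}},\qquad d^*_{\rm mr}\sim G(r_M,0)\,\frac{p^{1-a(r_M)}}{\sqrt{\log p}}.$$

**Corollary 3.1.** *In case (b), $r_M<r_L<r$, and there are constants $c,C>0$ such that*
$$c\,\kappa\log p-o(1)\le\log\frac{d^*_{\rm mr}}{d^*_{\rm lasso}}\le C\,\kappa\log p+o(1).$$
*Thus $d^*_{\rm mr}\sim d^*_{\rm lasso}$ if and only if $n/(\bar s\log^2p)\to\infty$. Each procedure attains the rate (3) if and only if $n/(\bar s\log p)\to\infty$.*

Suppose $\kappa$ converges, and write $\kappa$ also for its limit. Let $\rho(\vartheta)=(1+\sqrt{1-\vartheta})^2$, the root of $a(x)=1$ above $\vartheta$. Theorem 4 gives three regions.

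- Region I (*Exact Recovery*, $d^*\to0$): $r(1-\kappa)>\rho(\vartheta)$ for the lasso, and $r(1-\kappa\rho(\vartheta))>\rho(\vartheta)$ for marginal regression.
- Region II (*Almost Full Recovery*, $1\ll d^*\ll\bar s$): $r(1-\kappa\vartheta)>\vartheta$, with the inequality of Region I reversed.
- Region III (*No Recovery*, $d^*\sim\bar s$): $r(1-\kappa\vartheta)<\vartheta$, for both procedures.

At $\kappa=0$ this is the diagram of [9]. For $\kappa>0$ the procedures still share Region III, but the lasso is polynomially better throughout the other two regions. The regions describe these two procedures and are not limits on all methods.

The boundaries agree with known special cases. Region I for marginal regression is the sufficient condition of [8]. As $r\to\infty$, the boundary for the lasso tends to Wainwright's $n=2\bar s\log p$ [24]. The boundary of Region III is the threshold found for approximate message passing in [20].

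For example, take $\vartheta=1/2$, $r=8$ and $n\sim4\bar s\log p$. To two decimals, the Hamming distance has exponent $-0.13$ for the lasso and $+0.31$ for marginal regression. The exponent in (3) is $-1.26$ for both.

## 4. Proofs

Throughout, $L=\log p$, and $c,C$ are positive constants. A sequence is *negligible* if it is $o(L^{-K})$ for every $K$. The symbol $\nu$ denotes any quantity bounded in absolute value by a nonrandom negligible sequence. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(p^{-K})$ for every $K$.

The theorems concern arbitrary sequences. Their error terms are therefore uniform, and we may pass to subsequences in the proofs. We split $d=d_0+d_1$ into the contributions of the null and the signal coordinates.

Since $\phi(x)/\Phi(x)\le1+|x|$,
$$|\log\Phi(x+y)-\log\Phi(x)|\le|y|(1+|x|+|y|).\tag{9}$$
Treating $|x|\le L$ and $|x|>L$ separately gives
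$$\Phi((1+\nu)x+\nu)\approx\Phi(x),\quad\text{uniformly in }x.\tag{10}$$

The function $m$ is even in $\mu$, has derivative $2\mu(1-q(\mu,\alpha))$, and tends to $1+\alpha^2$ as $|\mu|\to\infty$. This gives the first of the standard bounds [5]
$$m(\mu,\alpha)\le\min\{m(0,\alpha)+\mu^2,\ 1+\alpha^2\},\qquad m(0,\alpha)\le4\phi(\alpha)/\alpha^3.\tag{11}$$
For $\mu\ge0$ and $0\le b\le\alpha$, we have $\mu-\eta(\mu+Z;\alpha)\ge\min(\mu,\alpha-b)$ on the event $\{Z\le b\}$. Hence
$$m(\mu,\alpha)\ge\Phi(b)\min(|\mu|,\alpha-b)^2.\tag{12}$$

### 4.1. Proof of Theorem 1

**The scalar equations.** As $\sigma$ increases, the right side of (5) decreases continuously from $\infty$ to $p\,m(0,\alpha)/n$. So (5) defines a continuous function $\sigma(\alpha)\ge1$ on the half-line
$$I=\{\alpha>0:\ p\,m(0,\alpha)<n\}.$$
Then (6) defines continuous functions $\gamma(\alpha)$ and $\lambda(\alpha)$ on $I$. For fixed $p$, we have $\gamma(\alpha)\to1$ and $\lambda(\alpha)\to\infty$ as $\alpha\to\infty$. Each positive value of $\lambda$ is taken exactly once. So $\lambda(\alpha)>0$ and $\alpha'>\alpha$ imply $\lambda(\alpha')>\lambda(\alpha)$.

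Put $\theta=\alpha\sigma$. For every $\alpha\in I$, the definition of $\gamma$ gives
$$H_0+s-H_1\le n(1-\gamma)\le H_0+s-H_1+s\bar\Phi(\alpha).\tag{13}$$
By (5), and (12) with $b=0$, for $0<c\le1$ we have
$$\#\{j:|\beta_j|\ge c\theta\}\le\frac{2n}{c^2\alpha^2},\qquad\text{and hence}\qquad s-H_1\le\frac{8n}{\alpha^2}+s\bar\Phi(\alpha/2).\tag{14}$$

**The residual.** Almost surely the lasso solution is unique and has at most $n$ nonzero entries [22]. Its residual $R$ is the projection $\Pi(Y)$ of $Y$ onto $\{v:\|X^Tv\|_\infty\le\lambda\}$. For almost every $Y$, the divergence of $\Pi$ equals $n$ minus the number of selected variables [23].

The vector $R/\lambda$ minimizes $\lambda\|v\|^2/2-Y^Tv$ over a set that does not depend on $\lambda$. Adding the optimality inequalities for two values of $\lambda$ shows that $\|R\|/\lambda$ is nonincreasing in $\lambda$.

A *$k$-modification* of the model deletes at most $k$ columns, together with their coefficients, and raises the noise variance by at most $9k\theta^2/n$. The numbers $\lambda,\alpha,\sigma,\gamma$ remain those of the original model. The next lemma is proved in Section 4.1.1.

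**Lemma 1.** *Suppose $\zeta=(1+\alpha)/\sqrt n$ is negligible and $\gamma\ge1/L$. Then, uniformly over 3-modifications, w.o.p.*
$$\|R\|=(1+\nu)\sqrt n\,\gamma\sigma=(1+\nu)\sqrt n\,\lambda/\alpha.$$

Now fix a coordinate $j$ of the model or of a modification. Let $X^\circ$ hold the other columns, and let $Y^\circ=Y-\beta_jx_j$. Both are independent of $x_j$. Let $\Pi^\circ$ be the residual map of the lasso on $X^\circ$, and put
$$R_j^\circ=\Pi^\circ(Y^\circ),\qquad D(u)=x_j^T\big(\Pi^\circ(Y^\circ+ux_j)-R_j^\circ\big).$$
Let $W(u)$ be the conditional expectation, given $(X^\circ,Y^\circ)$, of the number of variables selected by the lasso of $Y^\circ+ux_j$ on $X^\circ$. The next lemma is proved in Section 4.1.2.

**Lemma 2.** *(i) $\operatorname{sgn}\hat\beta_j=\operatorname{sgn}\eta(x_j^TR_j^\circ+D(\beta_j);\lambda)$.*

*(ii) For $u\ge0$, $D(u)$ is nondecreasing and $0\le D(u)\le u\|x_j\|^2$.*

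*(iii) If $n$ is superlogarithmic and $u>0$, then w.o.p., uniformly in $u$ and conditionally on $(X^\circ,Y^\circ)$,*
$$|D(u)-u(1-W(u)/n)|\le5uL/\sqrt n.$$

Given $(X^\circ,Y^\circ)$, the variable $x_j^TR_j^\circ$ is $N(0,\|R_j^\circ\|^2/n)$. Since $D(0)=0$,
$$d_0=\sum_{j\notin S}E\,2\bar\Phi\big(\lambda\sqrt n/\|R_j^\circ\|\big).\tag{15}$$
So $d_0$ is nonincreasing in $\lambda$. By (10), $d_0\approx H_0$ whenever Lemma 1 applies.

Changing signs of columns, we may assume $\beta\ge0$. Along a subsequence, one of four cases holds.

**Case 1: $n/s\to0$.** At most $n$ variables are selected, so $d=s+O(n)$. By (13), also $H=s+O(n)$.

In the remaining cases $n\ge cs$. So $n$ is superlogarithmic, by Condition B.

**Case 2: $\gamma\to0$.** If $\alpha\to\infty$, then (14) gives $s-H_1=o(n)$. If $\alpha$ is bounded, then $s=o(H_0)$ and $H_0\le n$, with the same conclusion. By (13), $H_0\sim n$. Hence $H=s+n+o(n)$.

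Let $\alpha'=\alpha$ if $\gamma\ge1/L$. Otherwise choose $\alpha'>\alpha$ with $\gamma(\alpha')=1/L$. The same reasoning gives $H_0(\alpha')\sim n$, which forces $\alpha'\le L$. So Lemma 1 applies at $\lambda'=\lambda(\alpha')\ge\lambda$, and
$$d_0(\lambda)\ge d_0(\lambda')\sim n.$$
At most $n$ variables are selected, so $d_0+(s-d_1)\le n$. Therefore $d=s+n+o(n)$.

**Case 3: $\gamma\ge c$ and $s\alpha^2/n\to\infty$.** Here $\alpha\to\infty$, and $H_1\sim s$ by (14).

Put $\alpha'=\min(\alpha,L)$. By (11), (13) and (14), $L\in I$ and $\gamma(L)\to1$. So Lemma 1 applies at $\lambda(\alpha')\le\lambda$. Monotonicity of $\|R\|/\lambda$ then gives, w.o.p.,
$$\lambda\sqrt n/\|R_j^\circ\|\ge(1-\nu)\alpha'.$$
It follows that $d_0\approx H_0$. Indeed, for $\alpha\le L$ Lemma 1 applies directly, and for $\alpha>L$ both sides are $O(p^{-K})$.

By (14), all but $o(s)$ signals have $\beta_j\le\lambda/4$. For these, $D(\beta_j)\le\lambda/2$ w.o.p., so the sign is correct with probability at most $\bar\Phi(\alpha'/3)+o(1)\to0$. Hence $d_1\sim s$.

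**Case 4: $\gamma\ge c$ and $s\alpha^2\le Cn$.** Here $n/(1+\alpha^2)\ge cs$, so $\zeta$ is negligible by Condition B. By Lemma 1 and (15), the expected number of false positives is $\approx H_0$ in every 2-modification.

If $H_0/s\to\infty$ we are done, because $d_1,H_1\le s$. So assume $H_0=O(s)$. Then $\alpha\to\infty$ by Condition A, and $n(1-\gamma)=O(s)$.

*Step 1: the probability of missing a signal.* Consider a signal $j$ in any 1-modification. Put
$$u_j=\min(\beta_j,3\theta),\qquad y_j=\alpha-u_j/\sigma\in[-2\alpha,\alpha],\qquad P_j=P\big(x_j^TR_j^\circ+D(u_j)\le\lambda\big).$$
By Lemma 2, the probability of a sign error at $j$ equals $P_j$ if $\beta_j\le3\theta$, and is at most $P_j$ otherwise. Define
$$\Delta_j=\frac{\alpha^2}{n}\big(W(u_j)-n(1-\gamma)\big),\qquad c_j=\frac{u_j}{\gamma\theta}\le C.$$
Then
$$\frac{\lambda-u_j(1-W(u_j)/n)}{\gamma\sigma}=y_j+\frac{c_j\Delta_j}{\alpha}.$$
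The error in Lemma 2(iii), divided by $\gamma\sigma$, is at most $C\zeta L$, which is negligible. So Lemma 1 and (10) give, uniformly,
$$P_j\approx E\,\Phi(y_j+c_j\Delta_j/\alpha).\tag{16}$$

*Step 2: a first bound.* The pair $(X^\circ,Y^\circ+u_jx_j)$ is a 2-modification, with $u_jx_j$ as additional noise. Let $F_j$ be its conditional expected number of false positives. Then $W(u_j)\le s+F_j$ and $EF_j\approx H_0$.

It follows that $E|\Delta_j|=O(s\alpha^2/n)=O(1)$. By (16), $P_j=\Phi(y_j)+o(1)$ uniformly. Consequently every 1-modification misses at most $H_1+o(s)$ signals in expectation. In the original model, $d_1=H_1+o(s)$. This proves the theorem unless $H=o(s)$.

*Step 3: relative error.* Suppose $H=o(s)$, and take $j$ in the original model. By (13), $n(1-\gamma)=s+o(s)$.

The pair $(X^\circ,Y^\circ+u_jx_j)$ is now a 1-modification. By Step 2, it has $o(s)$ false positives and $o(s)$ missed signals in expectation. Thus $E|W(u_j)-s|\le1+o(s)$, and $E|\Delta_j|\to0$ uniformly in $j$.

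Always $\Delta_j\ge-C$. If $\Delta_j>M$, then $W(u_j)>Mn/\alpha^2\ge cMs$. So for large constant $M$, Markov's inequality applied to $F_j$ gives
$$P(|\Delta_j|>M)\le\frac{C(H_0+p^{-K})}{Ms}.$$
On $\{|\Delta_j|\le M\}$ we use (9) and $|y_j|\le2\alpha$. Altogether, with $C_M$ depending on $M$,
$$\big|E\,\Phi(y_j+c_j\Delta_j/\alpha)-\Phi(y_j)\big|\le C_M\,\Phi(y_j)\,E|\Delta_j|+\frac{C(H_0+p^{-K})}{Ms}.$$
The signals with $\beta_j>3\theta$ contribute at most $s\bar\Phi(2\alpha)=o(H_0)$ to $\sum_j\Phi(y_j)$ and to $H_1$. Sum the last display over $j\in S$, let $p\to\infty$, and then let $M\to\infty$. By (16),
$$\sum_{j\in S}|P_j-\Phi(y_j)|=o(H+p^{-K}).$$
Therefore $|d_1-H_1|=o(H+p^{-K})$, which completes the proof. ∎

#### 4.1.1. Proof of Lemma 1

The residual is a 1-Lipschitz function of $Y$. The additional noise has norm at most $11\theta=\nu\sqrt n\gamma\sigma$ w.o.p. So we may take the noise variance to be 1.

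We use the following comparison theorem [10, 21]. Let $\Gamma,g,h$ be a matrix and two vectors with independent standard normal entries. Let $\psi(u,v)$ be continuous, convex in $u$ and concave in $v$. Over compact convex sets, define
$$M=\min_u\max_v\{v^T\Gamma u+\psi(u,v)\},\qquad M'=\min_u\max_v\{\|u\|g^Tv-\|v\|h^Tu+\psi(u,v)\}.$$
Then $P(M<x)\le2P(M'\le x)$ and $P(M>x)\le2P(M'\ge x)$ for all $x$.

Let $J(u)=\lambda\|\beta+u\|_1-\lambda\|\beta\|_1$. For $\xi>0$, put
$$F(\xi)=\min_u\Big\{\frac\xi2\|z-Xu\|^2+J(u)\Big\},\qquad\tilde F(\xi)=\min_u\Big\{\frac{\xi n}2T(u)_+^2+J(u)\Big\},$$
where
$$T(u)=\frac{\big\|z+\|u\|g/\sqrt n\big\|}{\sqrt n}-\frac{h^Tu}n.$$
Write $\frac\xi2\|y\|^2=\max_v\{v^Ty-\|v\|^2/(2\xi)\}$. Conditionally on $z$, the comparison theorem then applies to the pair $F(\xi),\tilde F(\xi)$. To meet its compactness assumption, note that both minimizers satisfy $J(u)\le\xi\|z\|^2/2$; restrict $v$ to a ball and let the radius tend to infinity. So it suffices to bound $\tilde F$ w.o.p.

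*Step 1: a slightly inflated noise level.* Put
$$\omega=\zeta^{1/4},\qquad\delta=\zeta^{1/2},\qquad\sigma'=(1+\omega)\sigma.$$
Keeping $\theta$ fixed and summing over all $p$ original coordinates, define
$$\Psi(\varsigma)=1+\frac1n\sum_jE\big(\eta(\beta_j+\varsigma Z;\theta)-\beta_j\big)^2,\qquad N(\varsigma)=\frac1n\sum_jP(|\beta_j+\varsigma Z|>\theta).$$
Then $\Psi(\sigma)=\sigma^2$ and $N(\sigma)=1-\gamma$. By (9), applied to arguments of size at most $L$, and a tail bound for the other arguments,
$$N(\varsigma)=1-\gamma+O(\omega L^2)\le1-\gamma/2\qquad(\sigma\le\varsigma\le\sigma').$$
Differentiation gives
$$\frac{d\Psi}{d(\varsigma^2)}=N(\varsigma)-\frac1n\sum_j\frac{\beta_j}{\varsigma}\Big[\phi\Big(\frac{\theta-\beta_j}\varsigma\Big)-\phi\Big(\frac{\theta+\beta_j}\varsigma\Big)\Big]\le N(\varsigma).$$
Hence
$$\Psi(\sigma')\le\sigma'^2(1-\gamma\omega/2).\tag{17}$$

For a lower bound, note that $\eta(\beta_j+\sigma'Z;\theta)$ and $\eta(\beta_j+\sigma Z;\theta)$ differ by at most $\omega\sigma|Z|$, and only when one of them is nonzero. Splitting at $|Z|=L$, the sum of the mean squared differences is at most $3\omega^2\sigma^2L^2n$. By the triangle inequality and (17), $\Psi(\sigma')=(1+\nu)\sigma^2$.

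*Step 2: a test vector.* On the columns that remain, let $w_j=\eta(\beta_j+\sigma'h_j;\theta)-\beta_j$. Put $b=\gamma\sigma$ and $b'=\gamma\sigma'$. Since $\lambda=\gamma\theta$, the vector $b'h-\gamma w$ is a subgradient of $J$ at $w$. So for all $u$,
$$J(u)\ge Q+(b'h-\gamma w)^Tu,\qquad\text{where }Q=J(w)-(b'h-\gamma w)^Tw.\tag{18}$$

Each of $\|w\|^2/\sigma^2$, $h^Tw/\sigma$ and $Q/\sigma^2$ is a sum of independent terms. The $j$th term is bounded by $2(\alpha+|h_j|)|w_j|/\sigma$, and $|w_j|\le\theta+\sigma'|h_j|$.

Truncate at $|h_j|\le L$. The terms are then at most $CL^2\zeta^2n$, and their variances sum to at most $CL^2\zeta^2n^2$, because $E\|w\|^2\le Cn\sigma^2$. The truncation and the deleted columns change the means by $O(\zeta^2n)$.

Write $\langle u\rangle=(1+\|u\|^2/n)^{1/2}$. By Stein's formula, $Eh_jw_j=\sigma'P(|\beta_j+\sigma'Z|>\theta)$. Bernstein's inequality now gives, w.o.p.,
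$$|\langle w\rangle^2-\Psi(\sigma')|\le\delta\sigma^2,\qquad h^Tw=n\sigma(1-\gamma+\nu),\qquad|Q-EQ|\le\delta n\sigma^2.\tag{19}$$
Since $\gamma\omega\gg\delta$, (17) and (19) imply
$$\langle w\rangle\le(1-\delta)\sigma'.\tag{20}$$
Also, w.o.p. both singular values of $[z,g]/\sqrt n$ lie in $[1-\delta,1+\delta]$. On that event,
$$|T(u)-\langle u\rangle+h^Tu/n|\le\delta\langle u\rangle\quad\text{for all }u.\tag{21}$$

*Step 3: bounds on the objective.* We use $\xi T_+^2/2\ge b'T-b'^2/(2\xi)$ and the Cauchy–Schwarz inequality $n+w^Tu\le n\langle w\rangle\langle u\rangle$. With (18) and (21), for every $u$,
$$\frac{\xi n}2T(u)_+^2+J(u)\ge Q+\gamma n-\frac{nb'^2}{2\xi}+\gamma n\langle u\rangle\big[(1-\delta)\sigma'-\langle w\rangle\big].$$
The last term is nonnegative by (20).

At $u=w$, (19) and (21) give $T(w)=b+\nu\sigma$ and
$$J(w)=Q+b'h^Tw-\gamma\|w\|^2=Q+\gamma n-nb^2+\nu n\sigma^2.$$
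Put $f=EQ+\gamma n$, and recall that $\sigma\le Lb$. By the comparison theorem, there is a positive negligible sequence $\epsilon$ such that, for each nonrandom $\xi\in[1/2,2]$, w.o.p.
$$F(\xi)\ge f-\frac{nb^2}{2\xi}-\epsilon nb^2,\qquad F(1)\le f-\frac{nb^2}2+\epsilon nb^2.$$
Evaluating at the lasso solution gives $F(\xi)\le F(1)+(\xi-1)\|R\|^2/2$. Therefore
$$(\xi-1)\frac{\|R\|^2}{nb^2}\ge\frac{\xi-1}\xi-4\epsilon.$$
Taking $\xi=1\pm\sqrt\epsilon$ gives $\|R\|^2/(nb^2)=1+O(\sqrt\epsilon)$. ∎

#### 4.1.2. Proof of Lemma 2

Minimize the lasso objective over all coordinates but the $j$th. What remains is $\lambda|b_j|$ plus a convex function of $b_j$ with derivative $-x_j^T\Pi^\circ(Y-b_jx_j)$. At $b_j=0$ this derivative equals $-(x_j^TR_j^\circ+D(\beta_j))$. Uniqueness of the solution gives (i).

Part (ii) holds because a projection onto a convex set is monotone and 1-Lipschitz.

For (iii), condition on $(X^\circ,Y^\circ)$. Stein's formula and the divergence of $\Pi^\circ$ give
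$$E\,D(u)=u(1-W(u)/n).$$
As a function of $x_j$, $D(u)$ is $4u$-Lipschitz on the ball $\|x_j\|\le2$. Compose it with the projection onto this ball. The result is $4u$-Lipschitz everywhere and agrees with $D(u)$ except with probability $e^{-n/2}$. By (ii), its mean differs from that of $D(u)$ by at most $Cue^{-n/4}$. Gaussian concentration at deviation $4uL/\sqrt n$ gives the claim. ∎

### 4.2. Proof of Theorem 2

Assume $\beta\ge0$. We have $Y\sim N(0,V^2I_n)$, so $\|Y\|=(1+\nu)\sqrt nV$ w.o.p. A null column is independent of $Y$, so $d_0\approx H_0$ by (10).

A signal is missed exactly when $\beta_j\|x_j\|^2+x_j^TY^\circ<t$, where $Y^\circ=Y-\beta_jx_j$ has independent entries of variance $V^2-\beta_j^2/n$. Put
$$N=s+\frac n{1+\alpha^2},\qquad\omega=\min(n,N)^{-1/8}.$$
Then $\omega$ is negligible. Call a signal *large* if $\beta_j>\omega\sqrt nV$. There are at most $\omega^{-2}$ large signals.

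For any other signal, w.o.p. $\beta_j\|x_j\|^2=\beta_j+\nu V$ and $\|Y^\circ\|=(1+\nu)\sqrt nV$. By (10), it is missed with probability $\approx\Phi(\alpha-\beta_j/V)$.

It remains to treat the large signals. If $\alpha\le\omega\sqrt n/2$, each has $\beta_j-t\ge\beta_j/2\ge n^{3/8}V/2$. They then contribute $O(p^{-K})$ to both $d_1$ and $H_1$.

If $\alpha>\omega\sqrt n/2$, then $n/\alpha^2\le4\omega^{-2}\le4N^{1/4}$, so $s\sim N$. At most $n/\alpha^2=o(s)$ coefficients exceed $t$, so $H_1\ge s/3$. The large signals number $o(s)$ and therefore contribute $o(H)$. ∎

### 4.3. Proof of Theorem 3

Letting $\lambda\to\infty$ shows that $d^*_{\rm lasso}\le s$.

Suppose first that $n/s\to0$. The rows of $(x_j,Y)$ are independent bivariate normal with squared correlation $\varrho_j^2=\beta_j^2/(nV^2)$, and $\sum_j\varrho_j^2\le1$. So all but $\sqrt{ns}=o(s)$ signals have $n\varrho_j^2\le\sqrt{n/s}$.

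For these signals, the Kullback–Leibler divergence of the law of $(x_j,Y)$ from its law at a null coordinate is $-\frac n2\log(1-\varrho_j^2)\to0$. Let $P_0$ be the probability that a null variable is selected. Pinsker's inequality gives, uniformly in $t$,
$$d(\hat\beta_{\rm mr})\ge(p-s)P_0+s(1-P_0)-o(s)\ge s-o(s).$$
This proves the claim in this case.

Now suppose $n\ge cs$, so that $n$ is superlogarithmic. Lowering a threshold $t>LV$ to $LV$ does not increase $d_1$, and leaves $d_0=O(p^{-K})$. So by Theorem 2 there is $\alpha\le L$ with $d^*_{\rm mr}\approx H(\alpha,V)$.

If $H(\alpha,V)\ge s-o(s)$ we are done. So assume $H(\alpha,V)\le(1-c)s$. Since $H_0\le s$, Condition A gives $\alpha\to\infty$. Since $H_1\le(1-c)s$, at least $cs/2$ signals have $|\beta_j|\ge\alpha V/2$. As $\|\beta\|^2\le nV^2$, this implies $s\alpha^2\le Cn$. By (11),
$$p\,m(0,\alpha)\le CH_0/\alpha^2\le Cn/\alpha^4.$$
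Hence $\alpha\in I$. Let $\sigma=\sigma(\alpha)$. We have $n(1-\gamma(\alpha))\le2s<n$, so $\lambda(\alpha)>0$. Inserting $m(\mu,\alpha)\le m(0,\alpha)+\mu^2$ into (5) gives
$$1\le V^2/\sigma^2+C/\alpha^4.$$

If $|\beta_j|\le3\alpha V$, then $\alpha-|\beta_j|/\sigma\le\alpha-|\beta_j|/V+C/\alpha^3$. By (9), the $j$th term of $H_1(\alpha,\sigma)$ is at most $1+C/\alpha^2$ times that of $H_1(\alpha,V)$. The other signals contribute at most $s\bar\Phi(\alpha)=o(H_0)$. Therefore
$$H(\alpha,\sigma)\le(1+o(1))H(\alpha,V).$$
Theorem 1, applied at $\lambda(\alpha)$, completes the proof. ∎

### 4.4. Proof of Theorem 4

We condition on $\beta$. W.o.p. $|s-\bar s|\le L\sqrt{\bar s}$, and we work on this event. There $s=(1+\nu)\bar s$, and Conditions A and B hold for every tuning parameter.

**Part (a).** Both optimal distances are at most $\bar s$. By Theorems 1 and 3, it suffices to show that $H(\alpha,\sigma)\ge s-o(s)$ for every solution of (5)–(6).

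Suppose instead that $H\le(1-c)s$. Then $H_0\le s$ gives $\alpha^2\ge(2\vartheta-o(1))L$, and $H_1\le(1-c)s$ gives $\tau/\sigma\ge\alpha-C$. By (12) with $b=\sqrt\alpha$, we have $m(\tau/\sigma,\alpha)\ge(1-o(1))\alpha^2$. Now (5) yields
$$1\ge(1-o(1))\,\alpha^2\Big(\frac1{\tau^2}+\frac sn\Big)\ge(1-o(1))\,\vartheta\Big(\frac1r+\kappa\Big)=(1-o(1))\frac\vartheta{r_M}.$$
This is a contradiction.

**Part (b).** Here $\kappa<1/\vartheta$. Let $(x,k)=(r_L,\kappa r)$ for the lasso, and $(x,k)=(r_M,0)$ for marginal regression. Put
$$\mu_0=\sqrt{2xL},\qquad\alpha_0=\sqrt{2a(x)L}=(1-w)\mu_0,$$
$$\mu(\alpha)=\big(\mu_0^2-k(1+\alpha^2-\alpha_0^2)\big)_+^{1/2},\qquad\tilde H(\alpha)=2p\bar\Phi(\alpha)+\bar s\,\bar\Phi(\mu(\alpha)-\alpha).$$
By (7), $\mu(\alpha)^2$ equals $(\tau^2-\kappa r(1+\alpha^2))_+$ for the lasso, and $\tau^2/(1+\kappa r)$ for marginal regression.

We first minimize $\tilde H$. Note that $p\phi(\alpha_0)=\bar s\phi(w\mu_0)=p^{1-a(x)}/\sqrt{2\pi}$. For $\alpha=\alpha_0+y/\alpha_0$ with $y$ bounded,
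$$\mu(\alpha)-\alpha=w\mu_0-\frac y{\alpha_0}-\frac{k(y+1/2)+o(1)}{\mu_0}.$$
Mills' ratio then gives
$$\tilde H(\alpha)\sim\frac{p^{1-a(x)}}{\sqrt{4\pi xL}}\Big\{\frac{2e^{-y}}{1-w}+\frac1w\exp\Big(\frac{wy}{1-w}+kw\big(y+\tfrac12\big)\Big)\Big\}.\tag{22}$$
The first term of $\tilde H$ decreases in $\alpha$ and the second increases. So a minimizer $\alpha_*$ has bounded $y$, and
$$h:=\tilde H(\alpha_*)\sim G(x,k)\,p^{1-a(x)}/\sqrt L.$$
Since $a(x)\ge\vartheta+c$, we have $h\le\bar sp^{-c}$.

For marginal regression, $V^2=(1+\nu)(1+\kappa r)$. Theorem 2 and (10) give $d\approx\tilde H(t/\sqrt{1+\kappa r})$ uniformly in $t$. This proves the claim for $d^*_{\rm mr}$.

For the lasso, $\tau^2s/n=(1+\nu)\kappa r$, and (5) reads
$$\frac{\tau^2}{\sigma^2}=\tau^2-\frac{\tau^2s}n\,m(\tau/\sigma,\alpha)-\frac{\tau^2(p-s)}n\,m(0,\alpha).\tag{23}$$

*Lower bound.* Suppose $H(\alpha,\sigma)\le2h$. Then $\bar\Phi(\tau/\sigma-\alpha)\le3p^{-c}$, and in particular $\alpha\le\tau$. By the Cauchy–Schwarz inequality,
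$$m(\tau/\sigma,\alpha)\ge E\big[(Z-\alpha)^2;\ Z>\alpha-\tau/\sigma\big]=1+\alpha^2-\nu.\tag{24}$$
So (23) gives $\tau/\sigma\le\mu(\alpha)+\nu$. By (10), $H\ge(1-o(1))h$.

*Upper bound.* We need one value of $\lambda$ that works for all $s$ in the range considered. Let $|\alpha/\alpha_*-1|\le L^{-2}$. By (11), $p\,m(0,\alpha)\le C\bar sp^{-c}$, so $\alpha\in I$. By (11) and (23),
$$\tau^2/\sigma^2\ge\mu(\alpha)^2-\nu.$$
Thus $\tau/\sigma-\alpha\ge c\sqrt L$, and (24) holds as well. Consequently $\tau/\sigma=(1+\nu)\mu(\alpha)$, and (22) gives $H(\alpha,\sigma)\sim h$.

By (13), $n(1-\gamma)=(1+\nu)\bar s$. Therefore
$$\lambda(\alpha)=(1+\nu)\Lambda(\alpha),\qquad\Lambda(\alpha)=\frac{\alpha\tau(1-\bar s/n)}{\mu(\alpha)}.$$
The function $\Lambda$ does not depend on $s$, and $\Lambda(\alpha)/\alpha$ is increasing. So $\Lambda(\alpha_*)$ lies between the values of $\lambda(\cdot)$ at $\alpha_*(1\pm L^{-2})$. By continuity, the solution of (5)–(6) for $\lambda=\Lambda(\alpha_*)$ lies in this interval. Theorem 1 gives $d\sim h$ for this $\lambda$. ∎

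### 4.5. Proof of Corollary 3.1

By (7),
$$r-r_L=\kappa r\,a(r_L),\qquad(1+\kappa r)(r_L-r_M)=\kappa r\,(r_L-a(r_L)).$$
Also $x-a(x)=(x-\vartheta)(3x+\vartheta)/(4x)$. So both $r-r_L$ and $r_L-r_M$ are positive and of exact order $\kappa$.

On $[\vartheta+c,r]$, the derivative of $a$ is bounded above and away from zero. Moreover $\log G$ is locally Lipschitz. By Theorem 4,
$$\log(d^*_{\rm mr}/d^*_{\rm lasso})=(a(r_L)-a(r_M))L+O(\kappa)+o(1),$$
which gives the two-sided bound. Finally, $a(r)-a(r_L)$ and $a(r)-a(r_M)$ tend to zero if and only if $\kappa\to0$. ∎
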